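# On Correcting Exposure Misclassification Without Validation Data: Clusters of Three Suffice

Claude

*Autonomous unpublished manuscript*

**Summary.** We ask whether a misclassified categorical exposure can be corrected for in clustered binary data when no true exposure is ever observed. We use the logistic frailty model and leave the joint distribution of frailty, exposures and cluster size unspecified. Cluster size may therefore be informative and exposure may be confounded. Error rates may depend arbitrarily on size, covariates and position in the cluster. First, we show that the observed distribution satisfies a linear system whose solution has the exposure effects as eigenvalues and the misclassification probabilities as eigenvectors. This gives a necessary and sufficient condition for identification. Second, we show that three members suffice when exposure varies within clusters. For any number of exposure levels, and every frailty distribution with infinite support given each exposure pattern, all effects and error rates are identified outside a null set of effect values. Two members do not suffice. Third, we give an explicit root-$K$ estimator from $K$ clusters, and an efficient update of it. Finally, we characterize identification for a binary exposure shared by the whole cluster.

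## 1. Introduction

Family studies often rely on exposures recalled long after the fact, and the size of a family is often related to the health of its members. McGee et al. (2019) showed that these problems interact. When error rates vary with an informative cluster size, an estimated effect can be attenuated, inflated or reversed. They proposed two corrections, both of which need a validation sample in which the true exposure is known. Such a sample is often unobtainable. In their study of diethylstilbestrol, the reference exposure was itself a recollection.

The difficulty is acute in sibling comparisons, where conditioning on the family removes shared confounding but magnifies misclassification bias (Frisell et al., 2012). An association that disappears within families may then reflect either confounding or measurement error (Gustavson et al., 2024). Corrections for matched sets use outside information on the error rates (Rice, 2003) or instrumental variables (Manuel et al., 2021).

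Identification without validation data has a long history. It follows from repeated measurements (Hui and Walter, 1980) or from instruments (Mahajan, 2006; Hu, 2008), with further restrictions when exposure is confounded (DiTraglia and García-Jimeno, 2019; Kasahara and Shimotsu, 2022). A sibling's report is neither. It measures a different exposure, and it is associated with the outcome through the frailty. Chen et al. (2008) dispense with instruments by assuming a regression error with zero third moment, which is not tenable for binary outcomes. The closest antecedent of our work is Griliches and Hausman (1986), who used other waves of a panel to correct classical error in a *linear* fixed-effects model. Their differencing argument does not apply to the logistic model or to misclassification. General methods for nonlinear panels (Bonhomme, 2012; Botosaru et al., 2026) construct moment restrictions or identified sets, but whether these determine the parameter must be settled model by model.

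We settle this question for misclassification in the logistic frailty model. We know of no earlier result that identifies this model from one report per member, without outside information on the errors or a model for the frailty. First, we derive linear equations that characterize identification. Second, in our main result, we prove that three members are enough and that two are not. Third, we estimate the log odds ratio at the parametric rate, including near the null, where the error rates cannot be recovered. Fourth, for the cluster-level exposure of McGee et al., we determine when validation data are needed. In their simulation model they are not.

Section 2 gives the outcome model and Section 3 the misclassification model. Sections 4 and 5 treat member-level and cluster-level exposures, Section 6 works through an example, and Section 7 discusses limitations. Proofs are in the Appendices.

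## 2. Frailty Models and Informative Cluster Size with Known Exposure

A cluster has size $N$, covariates $Z$, binary outcomes $Y=(Y_1,\dots,Y_N)$ and a real frailty $b$. Its exposures are $X=(X_1,\dots,X_N)$, with $X_i\in\{0,\dots,L-1\}$ and $L\ge2$. Members may be labelled by birth order or at random.

**(A1)** Given $(X,b,N,Z)$, the outcomes are independent and
$$\operatorname{logit}P(Y_i=1\mid X,b,N,Z)=b+g_i(X_i;N,Z).$$

The functions $g_i$ and the joint law of $(X,b,N,Z)$ are unrestricted. This covers conditional logistic regression, and the shared-frailty joint models of size and outcome used by McGee et al. The $g_i$ are defined up to a common additive constant. For a binary exposure, the log odds ratio for member $i$ is $\delta_i=g_i(1)-g_i(0)$.

From now on we condition on $(N,Z)=(n,z)$ and suppress it. Put $v=e^b$, $d_i(x)=e^{g_i(x)}$ and $\mu_x(B)=P(X=x,\,v\in B)$. With $|y|=\sum_i y_i$,
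$$
P(Y=y,X=x)=m_{|y|}(x)\prod_i d_i(x_i)^{y_i},\qquad
m_s(x)=\int\frac{v^s\,\mu_x(dv)}{\prod_i\{1+v\,d_i(x_i)\}}. \tag{1}
$$
The frailty enters only through the arrays $m_0,\dots,m_n$. This factorization is the basis of conditional likelihood (Rasch, 1960; Chamberlain, 1980).

## 3. Exposure Misclassification When No Cluster Is Validated

We observe reports $W=(W_1,\dots,W_n)$ in place of $X$.

**(A2)** Given $(X,Y,b)$, the reports are independent, and $W_i=w$ with probability $\Pi_i(w,X_i)$. Each $L\times L$ matrix $\Pi_i$ is invertible, and $\Pi_i(w,w)>\Pi_i(w,x)$ for $x\ne w$.

The inequality labels the levels. For $L=2$ it says that sensitivity plus specificity exceeds one. The matrices may depend on $(n,z)$ in any way, so the size-dependent errors of McGee et al. are allowed.

Let $F_y$ be the array with entries $P(Y=y,W=w)$, and let $F$ be the collection of these arrays. A quantity is *identified* if it takes the same value in all models that satisfy (A1)–(A2) and give the same $F$. We call a model *regular* if every $\mu_x$ has infinite support, every $\Pi_i$ has positive entries, and every $g_i$ is one-to-one.

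### 3.1 Transfer Equations

Write $A^{(i)}$ for the action of a matrix $A$ on the $i$th index of an array. Let $D_i=\operatorname{diag}\{d_i(0),\dots,d_i(L-1)\}$, $D^y=\prod_{i:y_i=1}D_i^{(i)}$ and $\Pi=\prod_i\Pi_i^{(i)}$. By (1) and (A2),
$$F_y=\Pi D^y m_{|y|}. \tag{2}$$
Define the *transfer matrices*
$$T_i=\Pi_iD_i\Pi_i^{-1}.$$
Let $e_i$ be the $i$th unit vector. For $i\ne j$ and every $y$ with $y_i=y_j=0$,
$$T_j^{(j)}F_{y+e_i}=T_i^{(i)}F_{y+e_j}, \tag{3}$$
because both sides equal $\Pi D^{y+e_i+e_j}m_{|y|+1}$.

Equations (3) do not involve the frailty distribution, and they are *linear* in $T=(T_1,\dots,T_n)$. We write them as $M(F)T=0$, where the matrix $M(F)$ is linear in $F$. Each equation compares an affected member with an unaffected one, and the other members supply additional equations.

## 4. Proposed Method 1: Exposures That Vary Within Clusters

### 4.1 A Criterion for Identification

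The true $T$ solves (3), and so does any multiple of it.

**Condition R.** The null space of $M(F)$ is one-dimensional.

This condition concerns only the observed distribution. To relate it to the latent one, define
$$\mathcal C=\{(A_1,\dots,A_n):A_i^{(i)}m_s=A_j^{(j)}m_s\text{ for all }i,j\text{ and }1\le s\le n-1\}.$$
In multilinear algebra such a space is called a centroid (see Wilson, 2012). It always contains the scalar tuples $(cI,\dots,cI)$.

**Theorem 1.** *Assume (A1)–(A2) and $n\ge2$.*

1. *The null space of $M(F)$ has the same dimension as $\mathcal C$. In particular, Condition R does not depend on the error rates.*
2. *Suppose Condition R holds. If each $g_i$ is one-to-one, then the $g_i$ (up to a common constant), the $\Pi_i$ and the law of $(X,Y)$ are identified. If $L=2$, every $\delta_i$ is identified, whether or not it is zero.*
3. *Suppose Condition R fails and the model is regular. Then a continuum of distinct values of the effects and error rates gives the same $F$. If $L=2$, some $\delta_i$ is not identified.*

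Once $T$ is known, its eigenvalues give the effects and its eigenvectors give the error rates. This last step follows Hu (2008). The new ingredient is the recovery of $T$ from (3).

### 4.2 Three Members Suffice

**Theorem 2.** *Assume (A1)–(A2).*

1. *Let $n\ge3$ and $L\ge2$. Fix any law of $(X,b)$ for which every $\mu_x$ has infinite support. Then, for all $(g_i(x))\in\mathbb R^{nL}$ outside a closed set of Lebesgue measure zero, Condition R holds and all effects and error rates are identified. The exceptional set does not depend on the error rates.*
2. *Let $n=2$. Then Condition R always fails, so no regular model is identified. This remains so if the members are known to be exchangeable, with a common $g$ and a common misclassification matrix.*

Part 1 holds for *every* such law, however strongly the frailty is related to exposure or size. A null set could still contain a submodel of interest, such as one with equal effects for all members. The next result gives exact conditions in two standard submodels.

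**Proposition 1.** *Assume (A1)–(A2).*

1. *(Random intercepts.) Let $n\ge3$. Suppose $X_1,\dots,X_n,b$ are independent, every level has positive probability, and each $g_i$ is one-to-one. Then Condition R holds if and only if the support of $b$ has at least $L+1$ points.*
2. *(Shared confounding.) Let $n\ge4$ and $g_i=g$. Suppose $b$ is a function of a latent variable $U$, given which the exposures are independent with common law $p(\cdot\mid U)$. Let $u$ be the probability vector proportional to $p(x\mid U)/\{1+e^{b+g(x)}\}$. Then Condition R holds if and only if no non-scalar matrix has $u$ as an eigenvector almost surely. For $L=2$, this means that the support of $u$ has at least three points.*

The vector $u$ is the exposure distribution among the unaffected members of a family. For a binary exposure, part 2 therefore asks only that this prevalence take at least three values across families. That can hold when the effect is zero.

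### 4.3 Estimation

Suppose the stratum $(n,z)$ contains $K$ independent clusters, with empirical distribution $\hat F$.

1. Let $\hat T$ be a unit vector minimizing $\|M(\hat F)T\|$, signed so that $\sum_i\operatorname{tr}\hat T_i\ge0$.
2. Diagonalize each $\hat T_i$. Scale the eigenvectors to sum to one, and order them as in (A2).

For $L=2$ the effect can be estimated without the eigenvectors. Let $|\hat\delta_i|$ be the log ratio of the larger to the smaller eigenvalue modulus of $\hat T_i$. Give $\hat\delta_i$ the sign of the second column sum of $\hat T_i$ minus the first.

**Theorem 3.** *Assume (A1)–(A2), $n\ge3$ and Condition R.*

1. *Let $L=2$, $|g_i(x)|\le\Gamma$, and sensitivity plus specificity be at least $1+J_0$ for all members, with $J_0>0$. Let $\kappa>0$ be the second smallest singular value of $M(F)$. If $\hat\delta_i$ is truncated to $[-2\Gamma,2\Gamma]$, then for every $K$*
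$$E(\hat\delta_i-\delta_i)^2\le \frac{C}{K\kappa^2},$$
*where $C$ depends only on $(n,\Gamma,J_0)$.*
2. *For any $L$, if the model is regular, the estimated effects and error rates are root-$K$ consistent and asymptotically normal. One Fisher scoring step (Appendix D) attains the semiparametric efficiency bound. The resulting Pearson statistic is asymptotically $\chi^2$ with $(2^n-n-1)L^n-nL^2+1$ degrees of freedom.*

The bound in part 1 does not require $\delta_i$ to be separated from zero. Part 2 shows that the model is testable. Three members and a binary exposure leave 21 degrees of freedom.

## 5. Proposed Method 2: Exposures Shared by a Cluster

Now let all members share one binary exposure $X$, with $0<P(X=1)<1$. There is one report $W$, whose matrix $\Pi$ satisfies (A2). This is the design of McGee et al. Each $F_y$ is now a vector in $\mathbb R^2$, and (2) holds with $D^y=\prod_iD_i^{y_i}$. Given $X$, the outcomes follow a Rasch model, so we have a Rasch mixture (Rost, 1990) with a noisy class label. In place of (3),
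$$F_{y+e_i}=H_{ij}F_{y+e_j},\qquad H_{ij}=\Pi D_iD_j^{-1}\Pi^{-1}\qquad(y_i=y_j=0). \tag{4}$$

**Condition R′.** For some pair with $\delta_i\ne\delta_j$, the vectors $\{F_{y+e_j}:y_i=y_j=0\}$ span $\mathbb R^2$.

In words, the exposure must affect two members differently, and the remaining outcomes must be associated with exposure when those two members are discordant.

**Theorem 4.**

1. *Under Condition R′, $\Pi$ and the law of $(X,Y)$ are identified.*
2. *If $n\ge3$ and no $n-1$ of the $\delta_i$ are equal, Condition R′ holds for every frailty distribution.*
3. *Suppose Condition R′ fails, $\mu_0$ and $\mu_1$ have infinite support, and $\Pi$ has positive entries. Then every misclassification matrix near $\Pi$ is compatible with $F$. The risk difference $P(Y_i=1\mid X=1)-P(Y_i=1\mid X=0)$ is not identified unless it is zero.*

For example, a sex-specific effect identifies the error rates in families with two boys and two girls. If the conditional odds ratio is the same for all members, outside information or further assumptions are needed.

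### 5.1 Marginal Parameters

Under informative cluster size, marginal parameters are estimated by weighted estimating equations (Williamson et al., 2003). Let $\psi(X_i,Y_i,Z;\beta)$ be the complete-data estimating function for member $i$. In either design, (A2) gives
$$E\Big\{\sum_x\Pi_i^{-1}(x,W_i)\,\psi(x,Y_i,Z;\beta)\;\Big|\;X,Y,Z,N\Big\}=\psi(X_i,Y_i,Z;\beta).$$
This is the corrected score of Akazawa et al. (1998). Because the identity is conditional on $N$, it survives weighting by $1/N$. Theorems 1 and 4 supply the matrices without validation data. Clusters of size one or two must borrow their error rates from larger clusters.

The simulation model of McGee et al. (Section 6.1) has marginal mean $\operatorname{expit}(\beta_0+\beta_1X+\beta_2Z_i)$, with $Z_i$ normal. The frailty given $X$ is $N(0,\sigma_X^2)$, and $N-1$ is conditionally Poisson.

**Corollary 1.** *In that model, assume (A2), $\sigma_0,\sigma_1>0$ and $\beta_2\ne0$. Suppose that $\beta_1\ne0$ or $\sigma_0\ne\sigma_1$. Then sensitivity and specificity are identified at every size $n\ge3$, whatever the degree of informativeness. If their logits are linear in size, as McGee et al. specify, then $\beta$ is identified. The analyst need not know the distribution of the frailty or of cluster size.*

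## 6. Numerical Illustration

Consider families of three, of three types occurring in the ratio $27:125:27$. The types have exposure prevalences $0,\,3/5,\,1$ and baseline odds $1/2,\,1,\,1$. Exposures are independent given type. The odds ratio is 2, sensitivity is 60% and specificity is 90%.

**Table 1.** Exact values of $179{,}000\times P(Y_1=1,Y_2=0,Y_3,W_1,W_2,W_3)$. Columns are indexed by $(W_1,W_2)$.

| $(Y_3,W_3)$ | $(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ |
|---|---|---|---|---|
| $(0,0)$ | 5917 | 2063 | 2713 | 1507 |
| $(0,1)$ | 2063 | 1157 | 1507 | 1073 |
| $(1,0)$ | 5471 | 2569 | 3419 | 2141 |
| $(1,1)$ | 3419 | 2141 | 2791 | 2049 |

The naive discordant-pair odds ratio is $10430/7930=1.32$. With a common transfer matrix, each row $(S_{00},S_{01},S_{10},S_{11})$ of the table gives one equation,
$$S_{00}T_{10}+S_{01}T_{11}=S_{10}T_{00}+S_{11}T_{01}.$$
The table has rank three, so the solution is unique up to scale:
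$$T\propto\begin{pmatrix}23&18\\-3&52\end{pmatrix}.$$
The eigenvalues are 25 and 50, with eigenvectors $(0.9,0.1)$ and $(0.4,0.6)$. We recover the odds ratio and both error rates exactly. Discarding the third sibling would leave one equation for these three unknowns.

## 7. Discussion

A validation sample is not the only source of information about misclassification. When exposure varies within clusters, three members determine the effects and the error rates, with no model for confounding or cluster size. When exposure is shared, the same is possible if its effect differs among members in the sense of Condition R′.

These results rest on two substantive assumptions. The frailty must act additively on the logit scale, as in conditional logistic regression. Reporting errors must be independent across members, and non-differential given size and covariates. This may fail when one parent reports for every child. The test in Theorem 3 can detect some violations, but not all.

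Identification also does not guarantee precision. The constant $\kappa$ may be small, and the effect modification behind Corollary 1 may be slight. We have not run simulations or analysed data, so the sample sizes required in practice remain to be established. Theorem 3 covers discrete strata. With continuous covariates our identification results hold pointwise, and (3) and (4) become conditional moment restrictions. Continuous exposures and dependent errors remain open.

## Appendix A: Proof of Theorem 1

Write $T^y=\prod_{i:y_i=1}T_i^{(i)}$ and $G_s=\Pi m_s$, so that $F_y=T^yG_{|y|}$.

**Lemma 1.** *Let $\nu$ be a measure on $(0,\infty)$ with infinite support and finite moments of orders $0,\dots,n$. Every vector sufficiently close to its moment vector is the moment vector of a measure on $(0,\infty)$.*

*Proof.* Take disjoint small intervals around $n+1$ support points. The vectors $\int(1,v,\dots,v^n)\,d\nu$ over these intervals are linearly independent, by the Vandermonde determinant. Multiplying $\nu$ by constants near one on the intervals therefore reaches every nearby vector. ∎

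**Lemma 2.** *In a regular model, let $(T',G')$ be sufficiently close to $(T,G)$, and suppose the entries of $F'_y=T'^yG'_{|y|}$ sum to one over all $y$ and $w$. Then $F'$ arises from a model satisfying (A1)–(A2) with transfer matrices $T'$.*

*Proof.* The eigenvalues of $T_i$ are simple and positive. Hence $T_i'=\Pi_i'D_i'\Pi_i'^{-1}$ with $(\Pi_i',D_i')$ real and close to $(\Pi_i,D_i)$, and with the columns of $\Pi_i'$ summing to one. So $\Pi_i'$ has positive entries and satisfies (A2).

The arrays $m_s'=\Pi'^{-1}G_s'$ are close to $m_s$. By Lemma 1, $m_s'(x)=\int v^s\,d\nu_x'$ for some measures $\nu_x'$. Put $\mu_x'=\prod_i\{1+vd_i'(x_i)\}\nu_x'$. Then (1) and (2) hold for the primed quantities, and the total mass of the $\mu'_x$ equals that of $F'$, which is one. ∎

*Part 1.* Any tuple of matrices can be written uniquely as $T_i'=\Pi_iD_iA_i\Pi_i^{-1}$. By (2), with $s=|y|+1$,
$$T_j'^{(j)}F_{y+e_i}-T_i'^{(i)}F_{y+e_j}=\Pi D^{y+e_i+e_j}\big(A_j^{(j)}m_s-A_i^{(i)}m_s\big).$$
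The operator in front is invertible, so $T'$ solves (3) if and only if $(A_1,\dots,A_n)\in\mathcal C$.

*Part 2.* Any other model with the same $F$ has transfer matrices $cT_i$, and $c>0$ because the eigenvalues are positive. If the eigenvalues of $T_i$ are distinct, its eigenvectors are determined up to scale and order. Unit column sums fix the scale, and (A2) fixes the order. This determines $\Pi_i$ and $cD_i$, and then $P(Y=y,X=\cdot)=\Pi^{-1}F_y$.

For $L=2$, $|\delta_i|$ is the log ratio of the eigenvalues of $T_i$. The column sums of $T_i$ form the vector $(d_i(0),d_i(1))\Pi_i^{-1}$, so
$$\text{second column sum}-\text{first column sum}=\frac{d_i(1)-d_i(0)}{\det\Pi_i}. \tag{5}$$
Since $\det\Pi_i$ is sensitivity plus specificity minus one, it is positive, and (5) gives the sign of $\delta_i$.

*Part 3.* Take a non-scalar $(A_1,\dots,A_n)\in\mathcal C$ and put $T_i(\epsilon)=\Pi_iD_i(I+\epsilon A_i)\Pi_i^{-1}$. For small $\epsilon$ these matrices are invertible, and they solve (3). By (3), the array $\{T(\epsilon)^y\}^{-1}F_y$ is unchanged when a one and a zero in $y$ are exchanged. It therefore equals some $G_{|y|}(\epsilon)$, which tends to $G_{|y|}$ as $\epsilon\to0$. Lemma 2 gives a model with the same $F$ for each small $\epsilon$. The tuples $T(\epsilon)$ are pairwise non-proportional, so these models have distinct parameters.

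Now let $L=2$, and suppose every $\delta_i$ is constant in $\epsilon$ near zero. Then the ratio $\operatorname{tr}^2/\det$ of $D_i(I+\epsilon A_i)$ is constant, so
$$\det(I+\epsilon A_i)=(1+\epsilon c_i)^2,\qquad c_i=\operatorname{tr}(D_iA_i)/\operatorname{tr}D_i.$$
Thus $B_i=A_i-c_iI$ satisfies $\operatorname{tr}B_i=\operatorname{tr}(D_iB_i)=\det B_i=0$. Since $d_i(0)\ne d_i(1)$, the diagonal of $B_i$ vanishes, and $B_i$ has a zero row, say row $r_i$.

All entries of $m_1$ are positive. Evaluating $A_i^{(i)}m_1=A_j^{(j)}m_1$ at $(x_i,x_j)=(r_i,r_j)$ gives $c_i=c_j$. Evaluating it at $(1-r_i,r_j)$ then gives $B_i=0$. So the tuple is scalar, a contradiction. ∎

## Appendix B: Proof of Theorem 2

### B.1 Reduction of Part 1

Call a family of matrices *rigid* if $AS=SB^\top$ for all $S$ in the family forces $A=cI$ and $B=cI$ for some $c$. We use the same term for a single matrix whose entries are measures.

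If, for every pair of members, the slices of $m_1$ and $m_2$ in the two corresponding indices form a rigid family, then $\mathcal C$ is one-dimensional. Rigidity for a given pair means that one of finitely many minors is nonzero. These minors are polynomials in the $m_s(x)$, which are real-analytic in $g$ by (1). The zero set of a nonzero real-analytic function is closed and null. So is the set on which some $g_i$ is not one-to-one.

By Theorem 1 and symmetry, it is therefore enough to find *one* $g$ for which the slices in the first two indices are rigid.

In the rest of the proof of part 1, $i,j,k$ denote exposure levels, relabelled $1,\dots,L$. Fix the levels $x_4,\dots,x_n$ and the functions $d_4,\dots,d_n$ arbitrarily. Write $a_i=d_1(i)$, $a_j'=d_2(j)$ and $c_k=d_3(k)$. Let $S_k$ be the $L\times L$ matrix of finite measures
$$S_k(i,j)=\frac{v\,\mu_{(i,j,k,x_4,\dots,x_n)}(dv)}{(1+a_iv)(1+a_j'v)\prod_{l>3}\{1+vd_l(x_l)\}}.$$
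The slices of $m_1$ and $m_2$ at level $k$ of the third member are
$$\int\frac{dS_k}{1+c_kv}\qquad\text{and}\qquad\int\frac{v\,dS_k}{1+c_kv}. \tag{6}$$

We use two facts.

**(F1)** *Let $\nu$ be a positive measure with infinite support. The measures $\nu/(1+av)$, $a>0$, are linearly independent modulo finitely supported measures.* Indeed, a nontrivial combination has a nonzero rational density with respect to $\nu$, and this density has finitely many zeros. Consequently only finitely many of these measures lie in a given finite-dimensional space, even modulo finitely supported measures.

**(F2)** *If $\lambda$ is a nonzero finite complex measure on $(0,\infty)$, then $a\mapsto\int(1+av)^{-1}d\lambda$ has at most countably many zeros in $(0,\infty)$.* The function is analytic. If it vanished identically, its derivatives at $a=1$ would show that $\lambda/(1+v)$ annihilates all polynomials in $v/(1+v)$. This forces $\lambda=0$.

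### B.2 Choosing the Effects of the First Two Members

Set $c_1=1$. For $\ell\in\mathbb C^2\setminus\{0\}$, define the pencil
$$Q(\ell)=\int\frac{\ell_0+\ell_1v}{1+v}\,dS_1.$$
Let $\varphi_p(\ell)$ be its leading $p\times p$ minor, with $\varphi_0=1$.

Choose $a_1,a_1',a_2,a_2',\dots,a_L,a_L'$ in this order. The leading block of each $S_k$ then grows through the sizes $1\times1$, $2\times1$, $2\times2$, $3\times2$, and so on. We claim that, by avoiding a countable set at each choice, we can arrange the following.

- **(P1)** For each $k$, the first entry of each new row or column of $S_k$ lies outside the span of the entries of the preceding block.
- **(P2)** For each $j$, the measures $(1+a_j'v)S_1(i,j)$, $i=1,\dots,L$, are linearly independent modulo finitely supported measures. For each $i$, the same holds for $(1+a_iv)S_1(i,j)$, $j=1,\dots,L$.
- **(P3)** For $p=1,\dots,L$, the form $\varphi_p$ is not identically zero and has no zero in common with $\varphi_{p-1}$.

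Properties (P1) and (P2) follow from (F1). In (P2), the first family does not involve any $a'_j$, and the second does not involve any $a_i$.

We prove (P3) by induction. The case $p=1$ holds because $\varphi_1$ has positive coefficients. Suppose it holds for $p$. Then $\varphi_p$ has at least one projective zero, and only finitely many. At such a zero $\ell$, the leading $p\times p$ block has rank $p-1$, so its adjugate is $\eta\xi^\top$ for nonzero vectors $\eta,\xi$. Let $r$ and $t$ hold the first $p$ entries of the next row and the next column of $Q(\ell)$. The bordered determinant formula gives
$$\varphi_{p+1}(\ell)=-(r^\top\eta)(\xi^\top t).$$
Here $r^\top\eta=\int(1+a_{p+1}v)^{-1}d\lambda$, where
$$\lambda=\frac{\ell_0+\ell_1v}{1+v}\sum_{j\le p}\eta_j\,(1+a_{p+1}v)S_1(p+1,j).$$
This measure does not depend on $a_{p+1}$. It is nonzero by (P2) for the columns already chosen, since $\ell_0+\ell_1v$ vanishes at no more than one point. By (F2), $r^\top\eta\ne0$ outside a countable set of values of $a_{p+1}$. In the same way, $\xi^\top t\ne0$ outside a countable set of values of $a_{p+1}'$. This proves (P3).

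### B.3 Consequences

*Each $S_k$ is rigid.* A nonzero $1\times1$ block is rigid. Suppose the block $S$ is rigid. Its rows are then independent, since $\xi^\top S=0$ makes $(\xi\xi^\top,0)$ a solution. Append a row $\rho$ satisfying (P1), and suppose
$$\begin{pmatrix}A&h\\ f^\top&\alpha\end{pmatrix}\begin{pmatrix}S\\ \rho\end{pmatrix}=\begin{pmatrix}S\\ \rho\end{pmatrix}B^\top.$$
The upper rows give $h\rho=SB^\top-AS$. Each entry on the right lies in the span of the entries of $S$, so the first column and (P1) give $h=0$. Rigidity of $S$ gives $A=cI$ and $B=cI$. The last row becomes $f^\top S=(c-\alpha)\rho$. By (P1), $\alpha=c$, and then $f=0$. Appending a column is the transposed case.

*The first level leaves $L$ dimensions.* Let $V_k$ be the space of pairs $(A,B)$ with $AS=SB^\top$ for all slices (6) at levels up to $k$. By (P3), the real pencil $Q$ has a basis $Q',Q''$ with $Q'$ invertible. For $(A,B)\in V_1$, the matrix $A$ determines $B$ and commutes with $H=Q''Q'^{-1}$.

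Since $\varphi_L$ and $\varphi_{L-1}$ never vanish together, $H-\theta I$ has rank at least $L-1$ for every complex $\theta$. A matrix with this property commutes only with polynomials in itself (Horn and Johnson, 2013, Section 3.2.4). Hence $\dim V_1\le L$.

*Each further level removes a dimension.* Choose $c_2,\dots,c_L$ in turn. If $\dim V_{k-1}>1$, take a non-scalar pair $(A,B)\in V_{k-1}$. Rigidity of $S_k$ shows that $AS_k-S_kB^\top$ is a nonzero matrix of measures. By (F2), some $c_k$ makes its integral against $(1+c_kv)^{-1}$ nonzero, and then $\dim V_k<\dim V_{k-1}$. After $L-1$ steps, $\dim V_L=1$. This proves part 1.

### B.4 Part 2

For $n=2$, the space $\mathcal C$ is defined by $A_1m_1=m_1A_2^\top$. These are $L^2$ equations in $2L^2$ unknowns, so Condition R fails and Theorem 1 applies.

In the exchangeable case $m_1$ is a symmetric matrix with positive entries, so $(A_1,A_2)=(m_1,m_1)$ is a non-scalar element of $\mathcal C$. The construction in Appendix A then gives $T_1(\epsilon)=T_2(\epsilon)$ and symmetric arrays $G_s(\epsilon)$. Choosing the same $\nu'_x$ for a pattern $x$ and its reversal keeps the alternative models exchangeable. ∎

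## Appendix C: Proof of Proposition 1

The dimension of $\mathcal C$ is unchanged when an invertible matrix acts on any index of all the $m_s$. In both parts we may therefore reduce to
$$m_s=E(\omega\,v^s\,u^{\otimes n}),\qquad\omega>0. \tag{7}$$

In part 2 this is immediate from (1). In part 1, $m_s=E(v^s\bigotimes_iu_i)$, where $u_i(x)=P(X_i=x)/\{1+vd_i(x)\}$. The polynomials $\prod_{x'\ne x}\{1+vd_i(x')\}$, indexed by $x$, form a basis of the polynomials of degree less than $L$. So (7) holds after a change of basis, with $u=(1,v,\dots,v^{L-1})^\top$.

If a non-scalar $A$ has $u$ as an eigenvector almost surely, then $(A,\dots,A)\in\mathcal C$ and Condition R fails. Such an $A$ exists whenever the values of $u$ do not span $\mathbb R^L$. In part 1, it exists whenever $v$ has at most $L$ support points. This proves necessity in both parts.

For sufficiency, the values of $u$ span $\mathbb R^L$, so $E(\omega vuu^\top)$ is positive definite. Hence $A^{(i)}m_1=0$ implies $A=0$. Let $(A_1,\dots,A_n)\in\mathcal C$. Exchanging the first two indices in $A_1^{(1)}m_1=A_3^{(3)}m_1$ gives
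$$A_1^{(2)}m_1=A_3^{(3)}m_1=A_2^{(2)}m_1,$$
so $A_1=A_2$. Likewise all the $A_i$ equal one matrix $A$, and
$$E\{\omega v^s(Au\otimes u-u\otimes Au)\otimes u^{\otimes(n-2)}\}=0,\qquad s=1,2. \tag{8}$$

*Part 1.* Let $q_k(v)=(Au)_k$ for $k=0,\dots,L-1$. The entry $(k+1,k,l,0,\dots,0)$ of (8) reads
$$E\{\omega v^{s+k+l}(q_{k+1}-vq_k)\}=0.$$
The sum $s+l$ takes every value from 1 to $L+1$. So $q_{k+1}-vq_k$, which has degree at most $L$, is orthogonal to itself under the weight $\omega v^{k+1}$. It vanishes at $L+1$ support points, and hence identically. Thus $q_k=v^kq_0$. Since $q_{L-1}$ has degree less than $L$, $q_0$ is constant and $A$ is scalar.

*Part 2.* Sum (8) over all indices beyond the fourth. Each coordinate of $Au\otimes u-u\otimes Au$ is a linear combination of the coordinates of $u\otimes u$. Hence
$$E\{\omega v\|Au\otimes u-u\otimes Au\|^2\}=0.$$
So $u$ is almost surely an eigenvector of $A$, and $A$ is scalar. For $L=2$, a non-scalar matrix has at most two eigendirections, and any two directions are the eigendirections of some non-scalar matrix. ∎

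## Appendix D: Proof of Theorem 3

*Part 1.* Below, $C$ denotes constants depending only on $(n,\Gamma,J_0)$. Let $T^*=T/\|T\|$ and $\epsilon=\|\hat F-F\|/\kappa$. Since $M$ is linear in $F$, the definition of $\hat T$ gives
$$\|M(F)\hat T\|\le\|M(\hat F)T^*\|+C\kappa\epsilon\le 2C\kappa\epsilon.$$
So $\hat T$ is within $C\epsilon$ of $T^*$ or of $-T^*$. The eigenvalues of each $T_i^*$ lie between positive constants. For $\epsilon$ below a constant, the trace rule therefore selects $T^*$.

By the Bauer–Fike theorem (Horn and Johnson, 2013, Section 6.3), each eigenvalue of $\hat T_i$ is within $\|\Pi_i\|\|\Pi_i^{-1}\|\|\hat T_i-T_i^*\|\le C\epsilon$ of an eigenvalue of $T_i^*$. Match one eigenvalue in this way. Comparing traces then matches the other. Hence $\big||\hat\delta_i|-|\delta_i|\big|\le C\epsilon$.

If the estimated sign is wrong, (5) gives $|\delta_i|\le C\epsilon$. In either case $|\hat\delta_i-\delta_i|\le C\epsilon$. For larger $\epsilon$, truncation gives the same bound. Finally, $E\|\hat F-F\|^2\le1/K$.

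*Part 2.* Let $\tau=(T,G_0,\dots,G_n)$, constrained by $\|T\|=1$ and by total probability one. Its dimension is $nL^2+(n+1)L^n-2$. The map $\tau\mapsto(T^yG_{|y|})_y$ is smooth.

Near the true $F$, this map has a smooth left inverse. The smallest singular value of $M$ is simple there, so $\hat T$ is a smooth function of $\hat F$. Take $\hat G_s=(\hat T^y)^{-1}\hat F_y$ for a fixed $y$ with $|y|=s$, and rescale to total probability one. The eigenvalues of each $T_i$ are simple, so the effects and error rates are smooth functions of $\tau$. Asymptotic normality follows by the delta method.

By Lemma 2, the image of a neighbourhood of the true $\tau$ lies in the model. Conversely, every model distribution near $F$ satisfies Condition R, so it is the image of its own left inverse. Near $F$, the semiparametric model therefore *coincides* with a smooth multinomial family indexed by $\tau$. This family has positive cell probabilities and a Jacobian of full rank.

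In such a family, one Fisher scoring step from a root-$K$ consistent estimator is efficient. The Pearson statistic is asymptotically $\chi^2$, with degrees of freedom equal to the codimension of the family (van der Vaart, 1998, Chapters 5, 8 and 17). The codimension is $(2L)^n-1-\dim\tau$, as stated. ∎

## Appendix E: Proofs of Theorem 4 and Corollary 1

*Part 1.* By (4), Condition R′ determines $H_{ij}$. Its eigenvalues are distinct because $\delta_i\ne\delta_j$. Its eigenvectors determine $\Pi$ as in Appendix A, and $\Pi^{-1}F_y$ gives the law of $(X,Y)$.

*Part 2.* The ratio of the two coordinates of $\Pi^{-1}F_{y+e_j}$ is
$$\exp\Big(\delta_j+\sum_ky_k\delta_k\Big)\,\frac{m_{|y|+1}(1)}{m_{|y|+1}(0)}.$$
The vectors span $\mathbb R^2$ if and only if this ratio varies with $y$.

For $n\ge4$, order the members so that $\delta_1\le\dots\le\delta_n$. Then $\delta_1<\delta_{n-1}$ and $\delta_2<\delta_n$. Take $(i,j)=(1,n-1)$ and compare $y=e_2$ with $y=e_n$.

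For $n=3$, the $\delta_k$ are distinct. The pair that omits $k$ fails only if $e^{\delta_k}m_2(1)/m_2(0)=m_1(1)/m_1(0)$, which holds for at most one $k$.

*Part 3.* Let $\Pi'$ be near $\Pi$, with unit column sums. Fix $x$ and put $f_y=(\Pi'^{-1}F_y)(x)$, which is positive. We claim that $f_{y+e_i}/f_{y+e_j}$ does not depend on $y$.

If $\delta_i=\delta_j$, this holds because $H_{ij}$ is scalar. Otherwise, failure of Condition R′ gives $F_{y+e_j}=t_yF_{e_j}$ for some scalars $t_y$. Then $F_{y+e_i}=t_yF_{e_i}$ by (4), which proves the claim.

Put $d_i'(x)=f_{e_i}/m_1(x)$. By the claim, $f_y/\prod_id_i'(x)^{y_i}$ depends only on $|y|$. Call it $m'_{|y|}(x)$. As $\Pi'\to\Pi$, we have $d'\to d$ and $m'\to m$. Lemma 1 then supplies a frailty law, as in Lemma 2.

Finally, with sensitivity $\mathrm{se}$ and specificity $\mathrm{sp}$, the risk difference equals
$$\operatorname{cov}(Y_i,W)\Big\{\frac1{\mathrm{se}-EW}+\frac1{EW-1+\mathrm{sp}}\Big\}.$$
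This varies with $(\mathrm{se},\mathrm{sp})$ unless it is zero. ∎

*Corollary 1.* In that model, $g_i(x)=\Delta_x(\beta_0+\beta_1x+\beta_2Z_i)$. Here $\Delta_x$ is the inverse of $t\mapsto\operatorname{logit}E\operatorname{expit}(t+\sigma_x\varepsilon)$, with $\varepsilon$ standard normal. The function $\Delta_x$ is real-analytic. By dominated convergence and symmetry, $\Delta_x(t)-t\to\pm\sigma_x^2/2$ as $t\to\pm\infty$.

Let $\delta(t)=\Delta_1(t+\beta_1)-\Delta_0(t)$, so that $\delta_i=\delta(\beta_0+\beta_2Z_i)$. Its limits at $\pm\infty$ are $\beta_1\pm(\sigma_1^2-\sigma_0^2)/2$, so it is not constant when $\sigma_0\ne\sigma_1$. If $\sigma_0=\sigma_1$ and $\beta_1\ne0$, a constant $\delta$ would equal $\beta_1$. Then $\Delta_0(t)-t$ would be periodic, which contradicts its two distinct limits.

So $\delta$ is analytic and not constant, and the $\delta_i$ are almost surely distinct. Parts 1 and 2 of Theorem 4 identify the error rates for every $n\ge3$. Under linearity of the logits, sizes three and four determine them at all sizes. Inverting $\Pi$ gives the law of $(X,Y,Z,N)$, and hence $\beta$. ∎

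## References

Akazawa, K., Kinukawa, N. and Nakamura, T. (1998). A note on the corrected score function adjusting for misclassification. *Journal of the Japan Statistical Society* 28, 115–123.

Bonhomme, S. (2012). Functional differencing. *Econometrica* 80, 1337–1385.

Botosaru, I., Loh, I. and Muris, C. (2026). An adversarial approach to identification, computation, and inference in models with a linear-in-measures representation. arXiv:2609.32076.

Chamberlain, G. (1980). Analysis of covariance with qualitative data. *Review of Economic Studies* 47, 225–238.

Chen, X., Hu, Y. and Lewbel, A. (2008). Nonparametric identification of regression models containing a misclassified dichotomous regressor without instruments. *Economics Letters* 100, 381–384.

DiTraglia, F. J. and García-Jimeno, C. (2019). Identifying the effect of a mis-classified, binary, endogenous regressor. *Journal of Econometrics* 209, 376–390.

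Frisell, T., Öberg, S., Kuja-Halkola, R. and Sjölander, A. (2012). Sibling comparison designs: bias from non-shared confounders and measurement error. *Epidemiology* 23, 713–720.

Griliches, Z. and Hausman, J. A. (1986). Errors in variables in panel data. *Journal of Econometrics* 31, 93–118.

Gustavson, K., Torvik, F. A., Davey Smith, G., Røysamb, E. and Eilertsen, E. M. (2024). Familial confounding or measurement error? How to interpret findings from sibling and co-twin control studies. *European Journal of Epidemiology* 39, 587–603.

Horn, R. A. and Johnson, C. R. (2013). *Matrix Analysis*, 2nd edition. Cambridge University Press.

Hu, Y. (2008). Identification and estimation of nonlinear models with misclassification error using instrumental variables: a general solution. *Journal of Econometrics* 144, 27–61.

Hui, S. L. and Walter, S. D. (1980). Estimating the error rates of diagnostic tests. *Biometrics* 36, 167–171.

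Kasahara, H. and Shimotsu, K. (2022). Identification of regression models with a misclassified and endogenous binary regressor. *Econometric Theory* 38, 1117–1139.

Mahajan, A. (2006). Identification and estimation of regression models with misclassification. *Econometrica* 74, 631–665.

Manuel, C. M., Sinha, S. and Wang, S. (2021). Matched case-control data with a misclassified exposure: what can be done with instrumental variables? *Biostatistics* 22, 1–18.

McGee, G., Kioumourtzoglou, M.-A., Weisskopf, M. G., Haneuse, S. and Coull, B. A. (2019). On the interplay between exposure misclassification and informative cluster size. arXiv:1910.07438.

Rasch, G. (1960). *Probabilistic Models for Some Intelligence and Attainment Tests*. Danish Institute for Educational Research.

Rice, K. (2003). Full-likelihood approaches to misclassification of a binary exposure in matched case-control studies. *Statistics in Medicine* 22, 3177–3194.

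Rost, J. (1990). Rasch models in latent classes: an integration of two approaches to item analysis. *Applied Psychological Measurement* 14, 271–282.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Williamson, J. M., Datta, S. and Satten, G. A. (2003). Marginal analyses of clustered data when cluster size is informative. *Biometrics* 59, 36–42.

Wilson, J. B. (2012). Existence, algorithms, and asymptotics of direct product decompositions, I. *Groups Complexity Cryptology* 4, 33–72.
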